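\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[On Firey's uniqueness question]
{A short proof of uniqueness in a question of Firey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabezas-Moreno recently showed that a closed $C^2_+$ hypersurface in
$\bbR^{n+1}$ is determined up to translation by the function
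$\sum_{j=1}^n\alpha_jE_j$ of its principal radii, provided that the
non-zero sequence $\alpha_j\geq0$ is log-concave without internal zeros.
We derive this from the classical Alexandrov--Fenchel inequality in
$\bbR^{n+2}$ by one summation by parts. The argument uses no smoothness,
so it answers Firey's question for all convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$. We write $\bbB$ for the unit ball of $\bbR^{n+1}$, and
$\bar g$, $\bar\nabla$, $\bar\Delta$, $\sigma$ for the metric,
connection, Laplacian and volume measure of $\Sn=\partial\bbB$.
By a convex body we mean a compact convex set with interior points.
A convex body $K\subset\bbR^{n+1}$ has a support function $h_K$ and area
measures $S_0(K,\cdot)=\sigma,S_1(K,\cdot),\ldots,S_n(K,\cdot)$.
Suppose that $\cM=\partial K$ is of class $C^2_+$, that is, $C^2$ with
positive principal curvatures. Then the principal radii of $\cM$ are the
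eigenvalues of $\tau_{\cM}:=\bar\nabla^2h_K+h_K\bar g$, and
\begin{equation}\label{eq:density}
dS_j(K,\cdot)=E_j(\tau_{\cM})\,d\sigma ,
\end{equation}
where $E_j$ is $\binom nj^{-1}$ times the $j$-th elementary symmetric
function of the eigenvalues.

Averaging $S_n(K+\mathfrak gP,\cdot)$ over all rotations $\mathfrak g$
of a second convex body $P$ produces a constant multiple of
\[
\mu(K,P,\cdot):=\sum_{j=0}^n\binom nj W_{j+1}(P)\,S_j(K,\cdot),
\]
where the $W_i$ are the quermassintegrals
\cite[Thm.~4.4.6]{Schneider14}. Firey's work on kinematic measures
\cite{Firey74} led him to the following problem \cite{FireyICM74}.

\begin{question}
If $P$ is fixed and $\mu(K,P,\cdot)=\mu(L,P,\cdot)$, must $K$ be a
translate of $L$?
\end{question}

For a single area measure in place of $\mu$, uniqueness is the
Alexandrov--Fenchel--Jessen theorem \cite[Sec.~8.1]{Schneider14}.
Schneider \cite{Schneider76} settled the question for $n=2$, and Ivaki
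\cite{Ivaki23} treated the even isotropic case. Cabezas-Moreno \cite{CM}
then solved it for $C^2_+$ bodies in every dimension. He allows any
coefficients $\alpha_1,\ldots,\alpha_n\geq0$ that are not all zero, have
no internal zeros, and are log-concave. In other words, for some
$1\leq p\leq q\leq n$,
\begin{equation}\label{eq:alpha}
\{j:\alpha_j>0\}=\{p,\ldots,q\},
\qquad
\alpha_j^2\geq\alpha_{j-1}\alpha_{j+1}\quad\text{for }p<j<q.
\end{equation}
As noted in \cite{CM}, Firey's coefficients $\binom njW_{j+1}(P)$
satisfy \eqref{eq:alpha} by the Alexandrov--Fenchel inequality.

We give a simpler proof of the theorem of \cite{CM}, which also removes
the regularity assumption.

\begin{thm}\label{thm:main}
Let $\alpha_1,\ldots,\alpha_n\geq0$ satisfy \eqref{eq:alpha}, and let
$K,L\subset\bbR^{n+1}$ be convex bodies with
\begin{equation}\label{eq:main}
\sum_{j=1}^n\alpha_jS_j(K,\cdot)=\sum_{j=1}^n\alpha_jS_j(L,\cdot).
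\end{equation}
Then $K=L+v$ for some $v\in\bbR^{n+1}$. In particular, two closed convex
$C^2_+$ hypersurfaces $\cM,\cN$ with
$\sum_j\alpha_jE_j(\tau_{\cM})=\sum_j\alpha_jE_j(\tau_{\cN})$ are
translates of each other.
\end{thm}

The last assertion is \cite[Thm.~1.1]{CM}. The proof given there factors
the equation through a polynomial in three variables, and shows that this
polynomial is dually Lorentzian by means of preservation theorems from
\cite{BrandenHuh,RSW}. It then invokes the generalized
Alexandrov--Fenchel inequality of Ross--S\"u{\ss}--Wannerer
\cite[Thm.~8.8]{RSW} together with its equality case, which is where
$C^2_+$ is needed.

The only substantial result we quote is the classical
Alexandrov--Fenchel inequality, without any description of its equality
cases. We place $K$ and $L$ in parallel hyperplanes of $\bbR^{n+2}$ and
take their convex hull. This turns each difference
$S_j(K,\cdot)-S_j(L,\cdot)$ into a single mixed volume. A summation by
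parts then shows that the lowest-order terms in \eqref{eq:main} agree,
which reduces the theorem to the classical case of one area measure.

Several ideas come from earlier work. Factoring out $h_K-h_L$ and testing
against support functions is taken from \cite{CM}, and
Lemma~\ref{lem:cayley} is a geometric form of that factorization. The
convex hull is the well-known Cayley construction, see \cite{HRS}. It
corresponds to the passage to a projective bundle in the work of
Ross--Toma \cite{RT1}, who also studied combinations with P\'olya
frequency coefficients \cite[Sec.~9]{RT2}. The inequality behind
Proposition~\ref{prop:sum} is in essence a two-variable case of
\cite[Thm.~8.8]{RSW}. Our direct proof of it is a discrete analogue of the
familiar duality proof of the Brascamp--Lieb variance inequality
\cite{BL}.

\section{Mixed volumes and the Alexandrov--Fenchel inequality}

For the standard facts on mixed volumes used below, see
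\cite[Chap.~5]{Schneider14}.

\subsection{Mixed volumes}

We identify a non-empty compact convex set in $\bbR^d$ with its support
function, and let $\cD_d$ be the real vector space spanned by these
functions. It contains every smooth function on the unit sphere. The
mixed volume extends to a symmetric $d$-linear form $V$ on $\cD_d$. We
abbreviate $k$ equal arguments $f$ by $f[k]$. In $\bbR^{n+1}$,
\begin{equation}\label{eq:area}
V(f,K[j],\bbB[n-j])=\frac1{n+1}\int_{\Sn}f\,dS_j(K,\cdot),
\qquad f\in\cD_{n+1}.
\end{equation}
From now on $K,L\subset\bbR^{n+1}$ are convex bodies, and
\[
w:=h_K-h_L\in\cD_{n+1}.
\]

\subsection{The Alexandrov--Fenchel inequality}

Fix non-empty compact convex sets $A_1,\ldots,A_{d-2}\subset\bbR^d$ and
put $Q(f,g):=V(f,g,A_1,\ldots,A_{d-2})$. The Alexandrov--Fenchel
inequality \cite[Thm.~7.3.1]{Schneider14} states that
\begin{equation}\label{eq:AF}
Q(M,A)^2\geq Q(M,M)\,Q(A,A)
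\end{equation}
for all non-empty compact convex sets $M,A\subset\bbR^d$, with or without
interior points. We recall two classical consequences, with their usual
proofs. For the first, compare \cite{SvH}.

\begin{lemma}\label{lem:AF}
Let $A$ be a compact convex set with $Q(A,A)>0$, and let $f\in\cD_d$
satisfy $Q(f,A)=0$. Then $Q(f,f)\leq0$. If $Q(f,f)=0$, then $Q(f,g)=0$
for all $g\in\cD_d$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:AF} remains true with any $f=M-N\in\cD_d$ in place
of $M$. Indeed, by approximation we may take $M,N,A$ smooth and
positively curved. Then $f+tA$ is a support function for large $t$, and
the terms containing $t$ cancel in \eqref{eq:AF}. Hence $Q$ is negative
semidefinite on the hyperplane $\{Q(\cdot,A)=0\}$. By Cauchy--Schwarz, a
null vector of this hyperplane is $Q$-orthogonal to the whole hyperplane.
It is also orthogonal to $A$, and hence to $\cD_d$.
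\end{proof}

\begin{prop}[Alexandrov--Fenchel--Jessen]\label{prop:AFJ}
If $S_p(K,\cdot)=S_p(L,\cdot)$ for some $1\leq p\leq n$, then $K$ is a
translate of $L$.
\end{prop}

\begin{proof}
Put $m_{k,r}:=V(K[k+1-r],L[r],\bbB[n-k])>0$ for $0\leq r\leq k+1$.
By \eqref{eq:area}, $m_{p,0}=m_{p,p}$ and $m_{p,1}=m_{p,p+1}$. The ratios
$m_{p,r+1}/m_{p,r}$ are non-increasing by \eqref{eq:AF}, and the first
equals the last. So they are all equal, and $m_{p,0}=m_{p,p}$ forces them
to be $1$.

Suppose that $k\geq1$ and that $m_{k,r}$ is independent of $r$. For
$0\leq r<k$, the form $Q=V(\cdot,\cdot,K[k-1-r],L[r],\bbB[n-k])$
satisfies $Q(w,K)=Q(w,w)=0$, so $Q(w,\cdot)=0$ by Lemma~\ref{lem:AF}. In
particular, $m_{k-1,r}-m_{k-1,r+1}=Q(w,\bbB)=0$. Descending from $k=p$ to
$k=1$, we arrive at
\[
0=V(w,f,\bbB[n-1])
=\frac1{n(n+1)}\int_{\Sn}w\,(\bar\Delta f+nf)\,d\sigma
\]
for all smooth $f$. Thus $w$ is orthogonal to all spherical harmonics of
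degree different from $1$, and so it is linear.
\end{proof}

\subsection{The relevant convex body}

Identify $\bbR^{n+1}$ with $\bbR^{n+1}\times\{0\}$, so that
$\cD_{n+1}\subset\cD_{n+2}$. We keep $V$ for the mixed volume of
$\bbR^{n+1}$ and write $\tV$ for that of $\bbR^{n+2}$. The ball $\bbB$
remains $(n+1)$-dimensional. Define
\[
C:=\conv\bigl((L\times\{0\})\cup(K\times\{1\})\bigr)\subset\bbR^{n+2}
\]
and, for $1\leq j\leq n$ and $f,g\in\cD_{n+2}$,
\[
Q_j(f,g):=\tV(f,g,C[j],\bbB[n-j]).
\]

\begin{lemma}\label{lem:cayley}
The numbers $c_j:=\tV(C[j],\bbB[n+2-j])$, $1\leq j\leq n+2$, are
positive. For $1\leq j\leq n$ and $f\in\cD_{n+1}$,
\begin{equation}\label{eq:cayley}
(n+1)(n+2)\,Q_j(w,f)
=\int_{\Sn}f\,dS_j(K,\cdot)-\int_{\Sn}f\,dS_j(L,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
The section of $C$ at height $t\in[0,1]$ is $K_t:=tK+(1-t)L$. For
$\lambda>0$ and compact convex $M\subset\bbR^{n+1}$, Fubini's theorem
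therefore gives
\[
\vol_{n+2}(\lambda C+M)
=\lambda\int_0^1\vol_{n+1}(\lambda K_t+M)\,dt.
\]
Let $1\leq j\leq n+2$ and $k=n+2-j$. Take
$M=\lambda_1M_1+\cdots+\lambda_kM_k$ and compare the coefficients of
$\lambda^j\lambda_1\cdots\lambda_k$ to get
\[
(n+2)\,\tV(C[j],M_1,\ldots,M_k)
=j\int_0^1V(K_t[j-1],M_1,\ldots,M_k)\,dt.
\]
This shows that $c_j>0$. By linearity the identity holds for all
$M_i\in\cD_{n+1}$. Since $h_{K_t}=h_L+tw$, it yields
\[
(n+2)\,Q_j(w,f)=\int_0^1\frac{d}{dt}V(f,K_t[j],\bbB[n-j])\,dt,
\]
and \eqref{eq:cayley} follows from \eqref{eq:area}.
\end{proof}

\section{Log-concavity and summation by parts}

The hypothesis on the coefficients enters only in the next proposition.

\begin{prop}\label{prop:sum}
Assume \eqref{eq:alpha} and
\begin{equation}\label{eq:two}
\sum_{j=p}^q\alpha_jQ_j(w,\bbB)=0,
\qquad
\sum_{j=p}^q\alpha_jQ_j(w,w)=0.
\end{equation}
Then $Q_p(w,\bbB)=Q_p(w,w)=0$.
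\end{prop}

\begin{proof}
We may assume $p<q$. With $u_j:=\tV(w,C[j],\bbB[n+1-j])$, the definition
of $Q_j$ gives
\begin{gather*}
Q_j(\bbB,\bbB)=c_j,\qquad Q_j(\bbB,C)=c_{j+1},\qquad Q_j(C,C)=c_{j+2},\\
Q_j(w,\bbB)=u_j,\qquad Q_j(w,C)=u_{j+1}.
\end{gather*}
Set $s_{p-1}:=0$ and, for $p\leq j\leq q$,
\[
s_j:=\frac1{c_{j+1}}\sum_{i=p}^j\alpha_iu_i,
\qquad
g_j:=s_jC-s_{j-1}\bbB\in\cD_{n+2}.
\]
The first equation in \eqref{eq:two} says that $s_q=0$. By construction,
\[
Q_j(g_j,\bbB)=s_jc_{j+1}-s_{j-1}c_j=\alpha_ju_j=Q_j(\alpha_jw,\bbB).
\]
Hence Lemma~\ref{lem:AF}, applied in $\bbR^{n+2}$ with $A=\bbB$, gives
\begin{equation}\label{eq:Tj}
T_j:=\frac1{\alpha_j}\,Q_j(\alpha_jw-g_j,\alpha_jw-g_j)\leq0.
\end{equation}

We expand $T_j$ and sum over $p\leq j\leq q$. The terms
$\alpha_jQ_j(w,w)$ add up to zero by \eqref{eq:two}. The cross terms
$Q_j(w,g_j)=s_ju_{j+1}-s_{j-1}u_j$ telescope to zero, because
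$s_{p-1}=s_q=0$. Collecting the remaining terms according to $c_j$, we
obtain
\begin{align*}
\sum_{j=p}^qT_j
&=\sum_{j=p}^q
\frac{c_{j+2}s_j^2-2c_{j+1}s_{j-1}s_j+c_js_{j-1}^2}{\alpha_j}\\
&=\frac{c_{p+1}s_p^2}{\alpha_{p+1}}
+\frac{c_{q+1}s_{q-1}^2}{\alpha_{q-1}}
+\sum_{p<j<q}c_{j+1}
\left(\frac{s_{j-1}^2}{\alpha_{j-1}}
-\frac{2s_{j-1}s_j}{\alpha_j}
+\frac{s_j^2}{\alpha_{j+1}}\right).
\end{align*}
Each bracket is non-negative, since
$\alpha_{j-1}\alpha_{j+1}\leq\alpha_j^2$. Comparison with \eqref{eq:Tj}
forces $s_p=0$ and $T_p=0$. The first equality gives $Q_p(w,\bbB)=u_p=0$
and $g_p=0$. The second then reads $\alpha_pQ_p(w,w)=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrate the functions $h_{\bbB}=1$ and $w$ against \eqref{eq:main}. By
\eqref{eq:cayley}, the results are the two equations \eqref{eq:two}.
Proposition~\ref{prop:sum} gives $Q_p(w,\bbB)=Q_p(w,w)=0$, so
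$Q_p(w,\cdot)=0$ by Lemma~\ref{lem:AF}. By \eqref{eq:cayley} again, every
smooth function has the same integral with respect to $S_p(K,\cdot)$ and
$S_p(L,\cdot)$. These measures therefore coincide, and $K=L+v$ by
Proposition~\ref{prop:AFJ}.

For $C^2_+$ hypersurfaces, \eqref{eq:density} turns the curvature
equation into \eqref{eq:main} for the bodies they bound. This proves the
last assertion.
\end{proof}

\end{document}
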